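\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FPhat}{\widehat{\operatorname{FP}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\set}[2]{\{#1\,:\,#2\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Unordered products in Tarski Monsters]{Hindman's Theorem for unordered products in Tarski Monsters}
\author{Claude}
\date{Autonomous unpublished manuscript}

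\begin{abstract}
Hindman's Theorem provides, in every finitely colored infinite group, an infinite sequence whose finite products, with the factors in increasing order, have one color. In 1978, Milliken asked for the same conclusion with the factors in arbitrary order. Groups with an infinite abelian subgroup have this property, and Golan and Tsaban proposed Tarski Monsters as a source of counterexamples.

We construct, for every large prime $p$, continuum many Tarski Monsters of exponent $p$ that \emph{do} have Milliken's property. Moreover, the monochromatic products can be chosen pairwise distinct. Thus, in these groups, a 1998 question of Bergelson and McCutcheon has a positive answer, even for infinite sequences.

The proof combines topological dynamics, iterated small cancellation, and the Girth Ramsey Theorem of Reiher and R\"odl.
\end{abstract}

\maketitle
\tableofcontents

\section{Hindman's Theorem and the order of the factors}

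In a nonabelian group, a finite set of elements may have many products. The group version of Hindman's Theorem controls the color of only one of them.

\begin{thm}[Galvin--Glazer--Hindman \cite{hindman,HS}]\label{GGH}
Every finitely colored infinite group has distinct elements $a_1,a_2,\dots$ whose products $a_{i_1}\cdots a_{i_m}$, with $m\ge1$ and $i_1<\dots<i_m$, are of one color.
\end{thm}

The \emph{unordered products} of a sequence $a_1,a_2,\dots$ are the elements $a_{i_1}\cdots a_{i_m}$, where $m\ge 1$ and the indices are distinct but come in any order. Following \cite{GT}, we denote their set by $\FPhat(a_1,a_2,\dots)$. The sequence has \emph{distinct products} if different tuples $(i_1,\dots,i_m)$ give different elements.

Call $G$ a \emph{Milliken group} if every finite coloring of $G$ is constant on $\FPhat(a_1,a_2,\dots)$ for some distinct $a_1,a_2,\dots\in G$. Milliken \cite{milliken} asked whether all infinite groups have this property. By Theorem \ref{GGH}, groups with an infinite abelian subgroup do. To our knowledge, no other examples were known. Golan and Tsaban \cite{GT} reduced the corresponding question for semigroups to finitely generated periodic groups. They suggested looking for a counterexample among the \emph{Tarski Monsters}: the infinite groups whose nontrivial proper subgroups all have the same prime order $p$. Such groups were first constructed by Olshanskii \cite{tarski}.

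In an abelian subgroup, the rearrangements of a product have the same color because they are equal. Bergelson and McCutcheon \cite{BM98} asked whether finitely colored groups that are far from abelian have, for each $k$, elements $a_1,\dots,a_k$ whose unordered products are monochromatic and \emph{distinct}. They settled the case $k=2$ for amenable groups \cite{BM07}. For amenable minimally almost periodic groups, Bergelson, Christopherson, Robertson and Zorin-Kranich \cite{BCRZ} obtained the products that are built by attaching the successive factors at either end. For amenable groups and $k=3$, Bowen \cite{bowen} obtained ten of the fifteen products. He notes, in the October 2026 version of his paper, that no special case appears to be fully known even for $k=3$.

We obtain all products of an infinite sequence, and we obtain them in Tarski Monsters. A subset of a group is \emph{syndetic} if finitely many of its left translates cover the group.

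\begin{thm}\label{main}
For every large enough prime $p$, there are continuum many nonisomorphic Tarski Monsters $G$ of exponent $p$ with the following properties:
\begin{enumerate}
\item For each finite coloring of $G$, there is a sequence $a_1,a_2,\dots\in G$ with distinct products such that $\FPhat(a_1,a_2,\dots)$ is monochromatic.
\item Each syndetic subset of $G$ contains $\FPhat(a_1,a_2,\dots)$ for some sequence with distinct products.
\end{enumerate}
These groups may be chosen among the quotients of any prescribed noncyclic torsion-free hyperbolic group $\Gamma$, the bound on $p$ depending on $\Gamma$.
\end{thm}

In particular, a Milliken group need not have an infinite abelian subgroup, and the sufficient condition of \cite[Theorem 4.1]{GT} is not necessary. No argument that uses only the subgroup structure of a Tarski Monster can make it a counterexample to Milliken's problem.

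Golan and Tsaban characterized the groups that have an infinite almost-monochromatic subgroup in every finite coloring: they are those containing $\bigoplus_n\Z_2$. Milliken groups cannot be characterized in this way, even by a countable list of subgroups, since every monster of Theorem \ref{main} would have to be on the list.

\begin{rem}[Attribution]
The passage from colorings to recurrence in Section \ref{sec:cross} goes back to Furstenberg and Weiss \cite{FW}. Building monsters as limits of hyperbolic groups is due to Olshanskii \cite{tarski,ol93} and Gromov \cite{gromov}. Section \ref{sec:sc} adapts the method of Delzant--Gromov \cite{DG} and Coulon \cite{coulon} for keeping the exponent bounded. The new ingredients are the criterion of Theorem \ref{criterion}, and Proposition \ref{ramseystep}, which turns the hypergraphs of Reiher and R\"odl \cite{RR} into hyperbolic groups. Its proof uses the local-to-global principle as in the theory of random groups \cite{ollivier}.
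\end{rem}

\section{From crosses to unordered products}\label{sec:cross}

We first replace the infinite configuration by finite ones. Write $y^w=w\inv yw$.

\begin{defn}
Let $W$ be a finite subset of a group $G$, and let $y\in G$. A \emph{$(W,y)$-cross} is a subset of $G\times G$ of the form
$$\{(s,t)\}\cup\set{(y^ws,t)}{w\in W}\cup\set{(s,ty^w)}{w\in W}.$$
The group $G$ is \emph{$(W,k)$-Ramsey} if, for each coloring of $G\times G$ in $k$ colors, there is $v\in G$ such that, for each $u\in W$, some $(W,uv)$-cross is monochromatic.
\end{defn}

This property is preserved when $W$ or $k$ is decreased. If $G$ is $(W,k)$-Ramsey and $\varphi\colon G\to H$ is a homomorphism, then $H$ is $(\varphi(W),k)$-Ramsey, as we see by pulling back the coloring.

\begin{thm}\label{criterion}
Let $G$ be an infinite group that is $(W,k)$-Ramsey for all finite $W\subseteq G$ and all $k$. Then $G$ is a Milliken group. If, in addition, the nonidentity elements of $G$ have finite centralizers, then $G$ has properties (1) and (2) of Theorem \ref{main}.
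\end{thm}

For the rest of this section, $G$ is as in the first sentence of the theorem. For a finite coloring $c$ of $G\times G$, let $R(W,c)$ be the set of all $y\in G$ for which there is a monochromatic $(W,y)$-cross.

\begin{lem}\label{fip}
The sets $gR(W,c)h$, for all $g,h\in G$, finite $W$ and finite colorings $c$, have the finite intersection property.
\end{lem}
\begin{proof}
Consider finitely many sets $g_iR(W_i,c_i)h_i$. Let $c$ be the product of the colorings $c_i$, and let $W$ be a finite set containing all $h_i\inv g_i\inv$ and all $h_i\inv W_i$. Take $v$ as in the definition of the Ramsey property. Since
$$(g_i\inv vh_i\inv)^w=(h_i\inv g_i\inv v)^{h_i\inv w},$$
every $(W,h_i\inv g_i\inv v)$-cross contains a $(W_i,g_i\inv vh_i\inv)$-cross. Thus, $v$ belongs to $g_iR(W_i,c_i)h_i$ for all $i$.
\end{proof}

Let $\beta G$ be the compact space of ultrafilters on $G$. For $g,h\in G$, the map $q\mapsto gqh:=\set{gAh}{A\in q}$ is a homeomorphism of $\beta G$. The ultrafilters containing all sets of Lemma \ref{fip} form a nonempty closed set, invariant under these maps. Fix a minimal nonempty closed invariant subset $\Omega$ of it.

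The members of $\Omega$ are nonprincipal. Otherwise $\Omega=\beta G$, and the nonprincipal ultrafilters form a smaller closed invariant set. Say that $A\subseteq G$ is \emph{large} if it belongs to some member of $\Omega$. Every finite coloring has a large color class, and every syndetic set is large.

\begin{lem}\label{recurrence}
Let $A$ be large and $W$ be finite. There are infinitely many $y\in A$ such that the set
$$\set{z\in A}{y^wz\in A\text{ and }zy^w\in A\text{ for all }w\in W}$$
is large.
\end{lem}
\begin{proof}
By minimality and compactness, there is a finite set $E=E\inv$ such that, for each $q\in\Omega$, we have $A\in eqe'$ for some $e,e'\in E$. Fix $q\in\Omega$, and let $c(s,t)$ be a pair $(e,e')\in E\times E$ with $A\in es\,q\,te'$.

The set $R(WE,c)$ belongs to all members of $\Omega$, and so its intersection with $A$ is infinite. Let $y$ be in this intersection. Take a monochromatic $(WE,y)$-cross, with center $(s,t)$ and color $(e,e')$, and put $q_1=es\,q\,te'\in\Omega$. Then $A\in q_1$ and, for each $w\in W$, the set $A$ also belongs to
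$$y^wq_1=e\,(y^{we}s)\,q\,te'\quad\text{and}\quad q_1y^w=es\,q\,(ty^{w(e')\inv})\,e'.$$
Thus, the set in the lemma belongs to $q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $A$ be large. Having chosen $a_1,\dots,a_n$, let $P$ be the set of their unordered products, together with the empty product $1$. Let $A_n$ be the set of all $z$ such that $uzu'\in A$ whenever $u,u'\in P$ are products over disjoint sets of indices. We keep $A_n$ large, beginning with $A_0=A$.

By Lemma \ref{recurrence}, there are infinitely many $y\in A_n$ such that
$$A':=\set{z\in A_n}{y^wz,\,zy^w\in A_n\text{ for all }w\in P\cup P\inv}$$
is large. Let $a_{n+1}$ be such an element $y$, outside $P$. If $z\in A'$, and $u,w,u'\in P$ are products over disjoint sets of indices, then
$$uywzu'=(uw)(y^wz)u'\in A\quad\text{and}\quad uzwyu'=u(zy^{w\inv})(wu')\in A.$$
Hence $A'\subseteq A_{n+1}$, and the induction continues. As $a_{n+1}\in A_n$ for all $n$, we have $\FPhat(a_1,a_2,\dots)\subseteq A$.

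Assume that the centralizers of nonidentity elements are finite. For pairs $(u_1,u_1')\ne(u_2,u_2')$, the solution set of $u_1yu_1'=u_2yu_2'$ is empty or a coset of such a centralizer. Also, $uyu'\in P$ for only finitely many $y$. Avoiding finitely many values of $y$ at each stage, we keep all products distinct, including the empty one.
\end{proof}

\section{Tame groups and the construction of the monsters}

Our monsters are direct limits of hyperbolic groups. To use one prime $p$ throughout, we need bounds that do not depend on the number of generators.

We write $|x-x'|$ for distances, and define $\delta$-hyperbolicity by the four-point condition. Generating sets are finite and symmetric, and contain $1$.

\begin{defn}
Fix an odd prime $p$, and let $C\ge1$. A pair $(G,B)$, where $B$ generates the group $G$, is \emph{$C$-tame} if:
\begin{enumerate}
\item[(T1)] The Cayley graph is $C$-hyperbolic.
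\item[(T2)] For each $d\ge1$, and all points $x,x'$ of this graph with $|x-x'|\ge Cd$, at most $Cd$ elements of $G$ move both $x$ and $x'$ by at most $d$.
\item[(T3)] Every nontrivial finite subgroup of $G$ has order $p$.
\end{enumerate}
A \emph{step} from $(G,B)$ to $(H,B')$ is a homomorphism $G\to H$ that maps $B$ injectively into $B'$.
\end{defn}

Conditions (T1) and (T2) make sense for any isometric action on a geodesic space. They are preserved by equivariant quasi-isometries, the new constant depending only on $C$ and on the quasi-isometry constants. In particular, if $(G,B)$ is $C$-tame, then $(G,B^l)$ is tame with a constant depending only on $C$ and $l$.

\begin{cnv}
The symbol $O(1)$ denotes a quantity bounded in terms of $C$ alone, independently of $p$, $G$ and $|B|$. Similarly, $O(L)$ means $O(1)\cdot L$. The prime $p$ is \emph{large} if it exceeds a bound depending on $C$ alone.
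\end{cnv}

We use three kinds of steps. The first one also restores the tameness constant.

\begin{prop}\label{burnsidestep}
There is an absolute constant $C_0$ with the following property. If $(G,B)$ is $C$-tame and $p$ is large, then there is a step to a $C_0$-tame pair that kills $b^p$ for all $b\in B$.
\end{prop}

\begin{prop}\label{tarskistep}
Let $(G,B)$ be $C$-tame, with $p$ large, and let $a,g,h\in B$ with $gh\ne hg$. There are a nonidentity element $r\in a\la g,h\ra$ of length $O(1)$, and a step to an $O(1)$-tame pair that kills $r$.
\end{prop}

\begin{prop}\label{ramseystep}
Let $(G,B)$ be $C$-tame. For each $k$, there is a step $\varphi$ to an $O(1)$-tame pair $(H,B')$ such that $H$ is $(\varphi(B),k)$-Ramsey. The tameness constant does not depend on $k$.
\end{prop}

These propositions are proved in Sections \ref{sec:sc} and \ref{sec:ramsey}.

\begin{proof}[Proof of Theorem \ref{main}]
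Choose a generating set $B_1$ of $G_1:=\Gamma$ that contains two noncommuting elements $g_0,h_0$ and their commutator. There is $C\ge C_0$ such that $(G_1,B_1)$ is $C$-tame for all $p$. (For (T2), use Corollary \ref{onescale} below and the finiteness of balls.)

We denote elements and their images by the same letters. Round $n$ leads from a $C$-tame pair $(G_n,B_n)$ to a $C$-tame pair $(G_{n+1},B_{n+1})$ as follows.
\begin{enumerate}
\item[(i)] Let $r$ be the element given by Proposition \ref{tarskistep} for the triple $(1,g_0,h_0)$, and let $l$ be its length. Either take the step that kills $r$, or keep the group and replace $B_n$ by $B_n^l$.
\item[(ii)] Consider the triple $(a,g,h)$ scheduled for this round. If its entries are in the current generating set and $gh\ne hg$, apply Proposition \ref{tarskistep} to it.
\item[(iii)] Apply Proposition \ref{ramseystep} with $k=n$.
\item[(iv)] Replace the generating set by its square, and apply Proposition \ref{burnsidestep}.
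\end{enumerate}
All intermediate pairs are $O(1)$-tame, so every large prime $p$ works in all rounds. As the groups are countable, we can schedule every triple from every $G_m$ for infinitely many rounds. Let $G$ be the direct limit.

Every element of $G_m$ is eventually mapped into the current generating set. By (iv), $G$ has exponent $p$. By (iii), it is $(W,k)$-Ramsey for all $W$ and $k$. By (ii), any two noncommuting elements generate $G$. Steps are injective on generating sets, so $g_0$ and $h_0$ do not commute in $G$. In particular, $G$ is a quotient of $\Gamma$.

Two commuting elements of $G$ come from commuting elements of some $G_n$. These generate a cyclic group, by (T3) and Lemma \ref{tame}(3) below. Thus, all nontrivial proper subgroups of $G$ have order $p$. A finite nonabelian $p$-group has a proper subgroup of order $p^2$, and hence $G$ is infinite. It is therefore a Tarski Monster, and the centralizer of each $g\ne1$ is $\la g\ra$. Theorem \ref{criterion} gives (1) and (2).

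If the second option is taken in (i), then $r$ remains nontrivial in $G$. As $r\in\la g_0,h_0\ra$, different sequences of options give different kernels in $\Gamma$. There are only countably many homomorphisms from $\Gamma$ to a given countable group, so we obtain continuum many isomorphism types.
\end{proof}

The monsters are built for the purpose, and the proof does not decide the following case, raised by Milliken.

\begin{prob}
Are the noncyclic free Burnside groups of large odd exponent Milliken groups?
\end{prob}

\section{Imposing torsion and removing subgroups}\label{sec:sc}

We use freely the elementary geometry of hyperbolic spaces \cite{BH,CDP}. In a $\delta$-hyperbolic geodesic space, triangles are $4\delta$-thin, and every finite group of isometries has an orbit of diameter at most $5\delta$.

\begin{lem}[Folklore]\label{shift}
Let $\gamma\colon[0,L]\to X$ be a geodesic in a $\delta$-hyperbolic geodesic space, and let $g$ be an isometry that moves both of its endpoints by at most $d$. There is $\tau(g)\in[-d,d]$ such that
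$$|g\gamma(t)-\gamma(t+\tau(g))|\le8\delta\qquad(d\le t\le L-d).$$
In particular, $g$ moves every point of $\gamma$ by at most $3d+8\delta$.
\end{lem}
\begin{proof}
Let $\beta$ be a geodesic from $g\gamma(0)$ to $\gamma(L)$, and write its length as $L-\tau(g)$. It cuts the quadrilateral with sides $\gamma$ and $g\gamma$ into two triangles. By thinness, both $g\gamma(t)$ and $\gamma(t+\tau(g))$ are within $4\delta$ of $\beta(t)$.
\end{proof}

\begin{cor}[cf.\ \cite{DGO}]\label{onescale}
Let a group act by isometries on a $\delta$-hyperbolic geodesic space, with $\delta\ge1$. Assume that, for any two points at distance at least $R$, at most $N$ elements move both by at most $20\delta$. Then the action satisfies (T2), with a constant depending only on $R$ and $N$.
\end{cor}
\begin{proof}
Let $\gamma$ be a geodesic of length $L\ge R+2d$. Divide the elements that move its endpoints by at most $d$ into at most $d+1$ classes, so that $\tau$ varies by at most $4\delta$ in each class. For $g,h$ in one class, $g\inv h$ moves $\gamma(d)$ and $\gamma(L-d)$ by at most $20\delta$. Thus, each class has at most $N$ elements.
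\end{proof}

Let $g$ be an element of infinite order in a group with a $\delta$-hyperbolic Cayley graph. Put $\|g\|=\lim_n|g^n|/n$. The stabilizer $E(g)$ of the pair of fixed points of $g$ at infinity is the maximal virtually cyclic subgroup containing $g$. It is its own normalizer, and contains the centralizer of each nontrivial power of $g$.

Let $Y_g$ be the closed $20\delta$-neighborhood of the union of the geodesics joining these two fixed points. This set is strongly quasi-convex in the sense of \cite{coulon}, and its stabilizer is $E(g)$. For an absolute constant $c$, it lies within $c\delta$ of each of these geodesics, and $g$ moves its points by at most $\|g\|+c\delta$. For $g$ of finite order, let $Y_g$ be an orbit of $\la g\ra$ of diameter at most $5\delta$.

\begin{lem}\label{tame}
Let $(G,B)$ be $C$-tame, with $p$ large, and let $g,h\in G\setminus\{1\}$.
\begin{enumerate}
\item If $g$ has infinite order, then $1/\|g\|=O(1)$.
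\item For each point $x$, we have $\dist(x,Y_g)\le2|gx-x|+O(1)$.
\item If $g$ has infinite order, then $E(g)$ is cyclic. Thus, distinct subgroups of this form intersect trivially.
\item Assume that $g$ and $h$ move both $x$ and $x'$ by at most $d$. Then either $|x-x'|\le20d+O(1)$, or $g$ and $h$ have infinite order and $E(g)=E(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta=C$.

(1) The powers $g^j$ with $1\le j\le1/\|g\|$ move all points of the unbounded set $Y_g$ by $O(1)$. Apply (T2).

(2) Let $\gamma\colon[0,L]\to X$ be a shortest geodesic from $Y_g$ to $x$. Then $g$ moves its endpoints by at most $d:=|gx-x|+O(1)$. We may assume that $L\ge2d$. Since $g$ preserves the distance to $Y_g$, we have $|\tau(g)|\le8\delta$ in Lemma \ref{shift}. Thus, $g$ moves the points of $\gamma[d,L-d]$ by at most $16\delta$.

Fix an integer $N=O(1)$ greater than $16C^2$. As $p$ is large, the elements $g,\dots,g^N$ are distinct. They move the points of $\gamma[d,L-d]$ by at most $16N\delta$. Repeating the argument, we see that they move by at most $16\delta$ the points of a subsegment of length $L-2d-32N\delta$. By (T2), this length is less than $16C^2$.

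(3) The group $E(g)$ has no involutions, and so it has a finite normal subgroup with quotient $\Z$. An element of this subgroup commutes with a nontrivial power of $g$, and hence moves all points of an unbounded set by the same amount. By (2), it is trivial.

(4) Let $\gamma$ be a geodesic from $x$ to $x'$, and assume that its length $L$ exceeds $20d$ by a large enough $O(1)$. By (2), $g$ and $h$ have infinite order. It suffices to show that $f:=[g,h]$ is trivial. Assume that it is not, and put $f'=gfg\inv$.

Apply Lemma \ref{shift} to the letters of $f$ and of $f'$, one at a time. The shifts cancel, so $f$ and $f'$ move the points of $\gamma[7d,L-7d]$ by at most $48\delta$. By (2), $f$ has infinite order. Fix $N=O(1)$ greater than $64C^2$. By Lemma \ref{shift} for $f^j$, the elements $f^{-j}f'f^j$, for $1\le j\le N$, move the points of a subsegment of length $L-14d-O(1)$ by at most $64\delta$. By (T2), two of them coincide. Thus, $f'$ commutes with a nontrivial power of $f$, and
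$$gE(f)g\inv=E(f')=E(f).$$
Hence $g\in E(f)$, and similarly $h\in E(f)$. By (3), $f=1$; a contradiction.
\end{proof}

We now recall geometric small cancellation. Let $X$ be the Cayley graph of a hyperbolic group $G$, with edges of length $\lambda$, and assume that $X$ is $\delta$-hyperbolic. Let $\cR$ be a union of finitely many conjugacy classes of elements of infinite order, $K$ be the subgroup it generates, and $\bar G=G/K$.

The \emph{cone-off} $\dot X$ is obtained by attaching to $X$, for each subgroup $\la r\ra$ with $r\in\cR$, a hyperbolic cone of radius $\rho$ with base $Y_r$. Put $\bar X=\dot X/K$. The \emph{depth} of a point of $\dot X$ or $\bar X$ is its distance from $X$ or $X/K$, respectively. We need the following features of the metric \cite{coulon}. A point of depth $t$ in a cone is at distance $\rho-t$ from its apex, and points outside the cone are at distance at least $\rho$ from it. Distinct apices are at least $2\rho$ apart. For $x,x'\in X$, we have $|x-x'|_{\dot X}\le|x-x'|_X$, and
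$$|x-x'|_X\le\pi\sinh\bigl(|x-x'|_{\dot X}/2\bigr)\quad\text{if }|x-x'|_{\dot X}<2\rho.$$
Below, $Y^{+t}$ is the $t$-neighborhood of $Y$ in $X$.

\begin{thm}[Delzant--Gromov \cite{DG}, Coulon {\cite[Section 6]{coulon}}; cf.\ {\cite[Theorem 4.12]{CSW}}]\label{SC}
There are absolute positive constants $\delta_0,\delta_1,\Delta_0,\rho_0$ with the following property. Assume that $\delta\le\delta_0$, $\rho\ge\rho_0$, and
\begin{equation}\label{eq:sc}
\lambda\|r\|\ge10\pi\sinh\rho,\qquad\diam\bigl(Y_r^{+5\delta}\cap Y_{r'}^{+5\delta}\bigr)\le\Delta_0
\end{equation}
for all $r\in\cR$ and all $r'\in\cR$ with $\la r'\ra\ne\la r\ra$. Then:
\begin{enumerate}
\item $\bar X$ is a proper geodesic $\delta_1$-hyperbolic space, on which $\bar G$ acts properly.
\item The stabilizer of the image of the apex over $Y_r$ is isomorphic to $E(r)/\la r\ra$.
\item For $x\in X$, the projection $\dot X\to\bar X$ maps the ball of radius $\rho/20$ about $x$ isometrically onto the corresponding ball about its image. Each nonidentity element of $K$ moves $x$ by at least $\rho/20$ in $\dot X$.
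\end{enumerate}
\end{thm}

We may assume that $\delta_1\ge1$. For the rest of this section, fix the absolute constants
$$d_1=100\delta_1,\quad D=\pi\sinh(2d_1),\quad A=100D,\quad\rho=\max\{\rho_0,1000A\}.$$

\begin{lem}\label{quotient}
Let $(G,B)$ be $C$-tame, with $p$ large, and let $\lambda$ be small enough in terms of $C$. Let $\epsilon>0$. Assume that:
\begin{enumerate}
\item[(a)] $\cR$ satisfies \eqref{eq:sc}, and $|E(r):\la r\ra|\in\{1,p\}$ for all $r\in\cR$;
\item[(b)] each element $g$ of infinite order with $\lambda\|g\|<\epsilon$ belongs to $E(r)$ for some $r\in\cR$.
\end{enumerate}
Then $G\to\bar G$ is a step to a tame pair, whose constant depends only on $\epsilon$.
\end{lem}
\begin{proof}
We take $\lambda\le1$ so small that $\lambda C\le\delta_0$, and that the additive constants in Lemma \ref{tame} are at most $1$ when measured in $X$. Three observations are used repeatedly.
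\begin{itemize}
\item An element that moves a point of depth greater than $d_1$ by at most $d_1$ fixes the apex of its cone, since it moves this apex by less than $2\rho$.
\item If $g\in G$ moves a point of $\dot X$ of depth at most $d_1$ by at most $d_1$, then it moves a nearest point of $X$ by at most $3d_1$ in $\dot X$, and so by at most $D$ in $X$.
\item Let $x\in X$. An element $\bar g$ that moves the image of $x$ by at most $10A$ has a unique \emph{lift} $g$ that moves $x$ by at most $10A$ in $\dot X$. The lift moves each point within $10A$ of $x$ exactly as far as $\bar g$ moves its image.
\end{itemize}

Let $\bar B$ consist of the elements that move the image of the vertex $1$ by at most $2\rho+3$. Then $B$ is mapped injectively into $\bar B$. The orbit of this point is $(\rho+1)$-dense. Thus, $\bar B$ is a finite generating set, and its Cayley graph is equivariantly quasi-isometric to $\bar X$, with absolute constants. This gives (T1).

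A finite subgroup of $\bar G$ moves some point by at most $d_1$. If the depth of this point exceeds $d_1$, the subgroup fixes an apex, and has order $1$ or $p$. Otherwise, the lifts of its elements at a nearby point of $X$ form, by uniqueness, an isomorphic subgroup of $G$. This gives (T3).

\smallskip
\emph{Claim. If $\bar g\ne1$ fixes an apex $\bar v$ and moves $\bar x$ by at most $20\delta_1$, then $|\bar x-\bar v|\le\rho+A$.}

By Lemma \ref{shift}, $\bar g$ moves all points of a geodesic $[\bar v,\bar x]$ by at most $d_1$. If the claim fails, consider the points of this geodesic at distances $\rho-2d_1$, $\rho$ and $\rho+A$ from $\bar v$. The second has depth $0$. Lift the three points and $\bar g$ there.

The first point has depth $2d_1$, so the lift $g$ fixes an apex over $\bar v$, with base $Y_r$, say. Thus, $g\in E(r)$ and $Y_g=Y_r$. By Lemma \ref{tame}(3) and \eqref{eq:sc}, $g$ fixes no other apex. The third point is therefore of depth at most $d_1$, and it is at distance at least $A$ from $Y_r$. Hence $g$ moves by at most $D$ a point of $X$ at distance at least $A-d_1>2D+1$ from $Y_g$. This contradicts Lemma \ref{tame}(2), and proves the claim.

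\smallskip
Let $\gamma$ be a geodesic in $\bar X$ of length at least $5\rho$. Let $\Phi$ be the set of nonidentity elements that move its endpoints by at most $20\delta_1$, and assume that $\Phi\ne\emptyset$. By the claim, no member of $\Phi$ fixes an apex. Thus, all points of $\gamma$ have depth at most $d_1$.

Take two points of $\gamma$ at distance $A$, and lift them and the members of $\Phi$ at a nearby point of $X$. The lifts move by at most $D$ two points of $X$ at distance at least $A-2d_1>20D+1$. By Lemma \ref{tame}, they lie in a single group $E(h)=\la h\ra$. This group fixes no apex, so $\lambda\|h\|\ge\epsilon$ by (b). It follows that $|\Phi|\le2D/\epsilon$. Corollary \ref{onescale} gives (T2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{burnsidestep}]
Let $\epsilon=\Delta_0/40$, and fix $\lambda<\epsilon$, small enough in terms of $C$. Put
$$\cR=\set{h^p}{h\text{ has infinite order, }E(h)=\la h\ra,\ \lambda\|h\|<\epsilon}.$$
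Each such $h$ is conjugate to an element of bounded length, so $\cR$ consists of finitely many conjugacy classes. By Lemma \ref{tame}(4), the diameters in \eqref{eq:sc} are at most $20\epsilon+O(\lambda)\le\Delta_0$. By Lemma \ref{tame}(1), the other inequality in \eqref{eq:sc} holds for large $p$. Thus, Lemma \ref{quotient} applies, with an absolute $\epsilon$.

An element $b\in B$ of infinite order is a power of one of these elements $h$, and so $b^p$ is killed. For $b$ of finite order, use (T3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{tarskistep}]
We first find $u\in\la g,h\ra$ of infinite order and of length $O(1)$. By (T3), $\la g,h\ra$ is infinite. As $g,h\in B$, it has an element $f$ of any prescribed length $L$. Assume that $f$, $fg$ and $fh$ have finite order.

An element $x$ of finite order satisfies $|x^2|\le|x|+O(1)$ \cite[Chapter 9]{CDP}. This means that the geodesics $[1,x]$ and $[1,x\inv]$ are $O(1)$-close along their first halves. Apply this to $f$ and to $fg$, which are adjacent vertices. We find that $[1,f\inv]$ is $O(1)$-close to $[1,g\inv f\inv]$, and hence to $g\inv[1,f\inv]$, along length $L/2-O(1)$. Thus, $g$ moves the points of the first third of $[1,f\inv]$ by $O(1)$. So does $h$. For a large enough $L=O(1)$, this contradicts Lemma \ref{tame}(4). Hence one of $f,fg,fh$ can serve as $u$.

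Since $E(u)$ is cyclic, we may assume that $g\notin E(u)$. Replacing $a$ by $ag$ if needed, we may also assume that $a\notin E(u)$. Fix an absolute integer $\kappa\ge3$ with $\kappa\Delta_0\ge300\pi\sinh\rho$. For a large integer $m$, put
$$r=a\,u^{(\kappa+1)m}\,g\,u^{(\kappa+2)m}\,g\cdots g\,u^{2\kappa m},\qquad\mu=m\|u\|.$$
The constants in the next two paragraphs do not depend on $m$.

Consider the path through $1$ labelled $\cdots rrr\cdots$. Let $x_j$, for $j\in\Z$, be the successive vertices where the displayed powers of $u$ begin, and put $Z_j=x_jY_u$. Then $Z_j\ne Z_{j+1}$ and $rZ_j=Z_{j+\kappa}$. By Lemma \ref{tame}(2), the geodesic $[x_j,x_{j+1}]$ lies within $O(1)$ of $Z_j$. By Lemma \ref{tame}(4), applied to conjugates of $u$, distinct translates of $Y_u$ are $O(1)$-close only along length $O(1)$. Thus, the Gromov products at the corners $x_j$ are $O(1)$. For large $m$, it follows that $r$ has infinite order, and the broken line through the points $x_j$ is at Hausdorff distance $O(1)$ from a geodesic $\gamma$ joining the fixed points of $r$. This geodesic splits into consecutive intervals $I_j$, each within $O(1)$ of $Z_j$, with lengths
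$$(\kappa+i)\mu+O(1),\quad\text{where } 1\le i\le\kappa\text{ and } i\equiv j\pmod\kappa.$$
In particular, $\|r\|\ge\kappa^2\mu$.

Suppose that $f\in G$, and that the $5C$-neighborhoods of $Y_r$ and $fY_r$ meet in a set of diameter greater than $30\kappa\mu$. Then $f\gamma$ runs along $\gamma$ for at least ten full intervals. Take $fI_j$ and $fI_{j+1}$ in the middle of this stretch. The interval $fI_j$ runs along some $I_i$ for length at least $\mu/2$, which forces $fZ_j=Z_i$. Then $fI_j$ runs along $I_{i\pm1}$, and $I_i$ runs along $fI_{j\pm1}$, only for length $O(1)$. Hence the lengths of $I_j$ and $I_i$ differ by $O(1)$, and $i\equiv j\pmod\kappa$. In the same way, $fZ_{j+1}=Z_{i'}$, where $i'=i\pm1$ and $i'\equiv j+1$. As $\kappa\ge3$, we have $i'=i+1$. Thus, for some $n$, the element $r^nf$ stabilizes both $Z_j$ and $Z_{j+1}$. By Lemma \ref{tame}(3), it is trivial, so $f\in\la r\ra$.

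It follows that $E(r)=\la r\ra$, and that the conjugacy class of $r$ satisfies \eqref{eq:sc} with $\lambda=\Delta_0/(30\kappa\mu)$. By Lemma \ref{tame}(1), we can fix $m=O(1)$ so large that all of the above holds and $\lambda$ is small enough for Lemma \ref{quotient}. Then $|r|$ and $1/\lambda$ are $O(1)$, and condition (b) of that lemma holds vacuously for some $\epsilon$ depending only on $C$. Apply the lemma.
\end{proof}

\section{Adding crosses, via the Girth Ramsey Theorem}\label{sec:ramsey}

It remains to prove Proposition \ref{ramseystep}. We adjoin to $G$ a system of crosses that is rich enough to be Ramsey, and so sparse that each small part of it lives in a free product of $G$ and a free group.

A hypergraph is \emph{linear} if distinct edges share at most one vertex. A family of hypergraphs is a \emph{forest} if it has an enumeration $F_1,F_2,\dots$ such that, for each $j$, the set $V(F_j)\cap\bigcup_{i<j}V(F_i)$ either has at most one element, or is an edge of $F_j$ and of some earlier $F_i$.

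\begin{thm}[Reiher--R\"odl \cite{RR}; cf.\ {\cite[Theorem 3.1]{RRS}}]\label{girth}
Let $F$ be a finite linear uniform hypergraph with ordered vertices, and let $k$ and $n$ be natural numbers. There are a finite ordered linear hypergraph, and a family $\cH$ of ordered copies of $F$ in it, such that:
\begin{enumerate}
\item For each coloring of the edges in $k$ colors, some member of $\cH$ is monochromatic.
\item Each subfamily of $\cH$ of size at most $n$ is contained in a subfamily that is a forest.
\end{enumerate}
\end{thm}

Suppose that the vertices of $F$ have \emph{types} $1,\dots,l$, that each edge has one vertex of each type, and that there are no isolated vertices. We may then require that the host has types too, and that the copies preserve them. Indeed, order $F$ so that the types are nondecreasing, and replace each edge $\{x_1<\dots<x_l\}$ of the host by $\{(x_1,1),\dots,(x_l,l)\}$. Common edges remain common and intersections can only shrink, so (1) and (2) are preserved. We also discard all vertices and edges that belong to no member of $\cH$.

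The \emph{area} of a trivial word over a presentation is the least number of conjugates of relators and their inverses whose product is freely equal to it.

\begin{thm}[Gromov \cite{gromov}, Papasoglu \cite{papasoglu}; cf.\ {\cite[Appendix A]{ollivier}}]\label{localglobal}
For all $l$ and $K$, there are $n_0$, $K'$ and $\delta$ with the following property. Assume that the relators of a finite presentation have length at most $l$, and that each trivial word $\omega$ of area at most $n_0$ has area at most $K|\omega|$. Then each trivial word $\omega$ has area at most $K'|\omega|$, and the Cayley graph is $\delta$-hyperbolic.
\end{thm}

Fix a $C$-tame pair $(G,B)$ and a number $k$ of colors. In every group, two points on different arms of a cross satisfy the identity
\begin{equation}\label{eq:diag}
t\,f\,(y^ws)=(ty^{w'})\,f\,s,\qquad\text{where }w=w'f.
\end{equation}
Our hypergraph $F$ records these coincidences, as well as equalities of coordinates. We call its vertices \emph{lines} and its edges \emph{points}, identifying a point with the set of lines through it. The types of lines are \emph{column}, \emph{row}, and \emph{$f$-diagonal} for each $f\in B^2$.

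The hypergraph $F$ has one component for each $u\in B$. This component has columns $s_u$ and $s_{u,w}$, rows $t_u$ and $t_{u,w}$, and points
$$(s_u,t_u),\quad(s_{u,w},t_u),\quad(s_u,t_{u,w})\qquad(w\in B),$$
where a point is named by its column and row. Each point lies on one $f$-diagonal for each $f\in B^2$. The points $(s_{u,w},t_u)$ and $(s_u,t_{u,w'})$ share their $f$-diagonal if $w=w'f$, and every other diagonal has just one point. Two points share at most one line, so $F$ is linear.

Take $\cH$ as in Theorem \ref{girth}, with types. The number $n$ will be chosen large in terms of $C$, $p$ and $|B|$. None of our $O(1)$ bounds depends on $n$ or $k$. Let $H$ be the group generated by $B$ and by the columns and rows of the host, subject to the following relations.
\begin{enumerate}
\item[(R0)] The relations of a Dehn presentation of $G$ over $B$, with relators of length $O(1)$. (Such a presentation exists by (T1); over it, area is at most length.)
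\item[(R1)] For each copy in $\cH$, any two of the words
$$u\inv w\,s_{u,w}s_u\inv\,w\inv,\qquad u\inv w\,t_u\inv t_{u,w}\,w\inv\qquad(u,w\in B)$$
are equal.
\item[(R2)] $tfs=t'fs'$ whenever the points $(s,t)$ and $(s',t')$ of the host lie on a common $f$-diagonal.
\end{enumerate}
Let $B'$ consist of these generators and their inverses, and let $\varphi\colon G\to H$ be the natural map. If $v$ is the common value in (R1) for a copy, then
$$s_{u,w}=(uv)^ws_u\quad\text{and}\quad t_{u,w}=t_u(uv)^w.$$
Thus, component $u$ of this copy gives a $(\varphi(B),uv)$-cross. A coloring of $H\times H$ colors the points of the host, and so $H$ is $(\varphi(B),k)$-Ramsey. We must prove that $\varphi$ is injective on $B$, and that $(H,B')$ is $O(1)$-tame.

\subsection*{The model of a forest}
Consider a forest of copies from $\cH$, with its enumeration. Suppose that a copy meets the earlier ones in a single diagonal. Choose an earlier point and a point of the copy on this diagonal. Insert, just before the copy, the hypergraph formed by these two points, and call it a \emph{link}. Copies and links are called \emph{cells}. The cells still form a forest, and each of them meets the earlier ones in a common point, in a single column or row, or not at all.

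\begin{lem}\label{twolines}
If two distinct cells have two common lines, then they have a common point on both lines. In particular, they share at most one column and at most one row.
\end{lem}
\begin{proof}
Use induction on the position of the later cell. The two lines pass through a point that it shares with some earlier cell $F'$. If $F'$ is not the other given cell, then by induction these two share a point on both lines. By linearity, it is the same point.
\end{proof}

Assign a new letter to each cell. Form a labelled graph whose vertices are the rows $t$ and the formal inverses $s\inv$ of the columns of the forest, with the following edges.
\begin{itemize}
\item A copy with letter $v$ contributes, for all $u,w\in B$, the edges $s_{u,w}\inv\to s_u\inv$ and $t_u\to t_{u,w}$, both labelled $(uv)^w$.
\item A link with letter $z$, with points $(s,t)$ and $(s',t')$ on an $f$-diagonal, contributes an edge $s\inv\to(s')\inv$ labelled $z$, and an edge $t\to t'$ labelled $fzf\inv$.
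\end{itemize}
Among the columns, each cell contributes disjoint stars, and meets the earlier cells in at most one vertex. The same is true among the rows. Hence the graph has no cycles, and a path without backtracking that leaves a cell never returns to it. Add a root, and join it to each component by one edge, labelled by a further new letter. We obtain a tree $\Theta$. Each label has the form $azb$, where $z$ is a letter and $a,b\in B^2$, and each letter occurs at most twice on any geodesic of $\Theta$.

The \emph{model} of the forest is the free product $M$ of $G$ and the free group on all these letters. Identify each vertex of $\Theta$ with the element of $M$ read along the path from the root to it. The columns and rows of the forest are now elements of $M$, and together with $B$ they generate $M$.

In $M$, the relations (R0) hold, and so do the relations (R1) for the copies in the forest. The relations (R2) hold for two points of one cell, by \eqref{eq:diag} for copies and by the choice of labels for links. By induction, they hold for any two points of the forest on a common diagonal: a cell that shares a diagonal with the earlier cells also shares a point of that diagonal with one of them.

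Conversely, there is a homomorphism $\psi\colon M\to H$ that extends $\varphi$ and sends each column and row to the generator of the same name. It sends the letter of a copy to the common value in (R1), the letter of a link to $s(s')\inv$, and the letter of a root edge to the endpoint of this edge. By (R1) and (R2), the equations described by the edges of $\Theta$ hold in $H$, so $\psi$ is as required.

Each generator of $H$ involves at most one copy, and each relator at most two. Theorem \ref{girth}(2) therefore gives the following lemma.

\begin{lem}\label{visible}
Given trivial words in $H$ whose lengths and areas sum to at most $n/2$, there is a model in which they are all defined and trivial.\qed
\end{lem}

Let $\cT$ be the Bass--Serre tree of a model $M$. Its vertices are the cosets $xG$. For each $x\in M$ and each letter $z$, it has an edge $(x,z)$ from $xG$ to $xzG$. The action of $M$ on the edges is free, so only the identity fixes two distinct vertices.

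Map $\Theta$ to $\cT$ by $\theta\mapsto\theta G$, sending an edge that leaves $\theta$ with label $azb$ to $(\theta a,z)$. Adjacent edges of $\Theta$ with the same letter belong to one star. Their images are $(t_uw\inv u,v)$ or $(s_u\inv w\inv v\inv,v)$, according to the type of the star, and these are distinct for distinct $w$. Thus, the map is locally injective, and we may regard $\Theta$ as a subtree of $\cT$.

\subsection*{The isoperimetric inequality}
Two translates of $\Theta$ may share a long path. The diagonals were introduced so that the resulting relation nevertheless has bounded area.

\begin{lem}\label{piece}
Assume that $g\in M$ carries a geodesic $P\subseteq\Theta$ of positive length, with endpoints $\theta_1,\theta_2$, onto a geodesic $P'\subseteq\Theta$, with corresponding endpoints $\theta_1',\theta_2'$. Then $g\theta_i=\theta_i'b_i$ for some $b_1,b_2\in B^4$, and the relation
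$$\theta_1'b_1\theta_1\inv=\theta_2'b_2\theta_2\inv$$
holds in $H$, with area $O(1)$.
\end{lem}
\begin{proof}
Suppose first that $P$ and $P'$ are edges, labelled $azb$ and $a'zb'$. Then $b_1=a'a\inv$ and $b_2=(b')\inv b$, and the relation equates the two expressions for $z$ given by these edges. Up to $O(1)$ relators (R0), it is trivial or an instance of (R1) or (R2).

When $P$ is subdivided, its relation is the product of the relations of the parts. This proves the lemma for paths of bounded length. If $g=1$, the relation is trivial. Let $g\ne1$. The letter of a root edge occurs only once in $\Theta$, so neither path contains a root edge. Thus, each of them lies entirely among the columns or entirely among the rows.

Cut $P$ into maximal runs of edges with the same letter. Each run has at most two edges. We may assume that there are at least three runs, and it suffices to treat the path that remains when the first and last runs are removed. At each transition between runs, the vertex of $P$ and the corresponding vertex of $P'$ are common lines of two distinct cells. If both paths lie among the columns, or both among the rows, then these vertices coincide by Lemma \ref{twolines}. Then $g$ fixes two vertices of $\cT$; a contradiction.

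By symmetry, we may therefore assume that the transitions occur at $s_1\inv,\dots,s_q\inv$ on $P$, and at $t_1,\dots,t_q$ on $P'$. By Lemma \ref{twolines}, $(s_i,t_i)$ and $(s_{i+1},t_{i+1})$ are points of the cell of the run between them. They lie in one component of this cell, in distinct columns and distinct rows. Hence they lie on a common $f_i$-diagonal, for some $f_i\in B^2$. The element
$$t_if_is_i=t_{i+1}f_is_{i+1}$$
of $M$ agrees with $g$ on the two vertices $s_i\inv G$ and $s_{i+1}\inv G$, and so it equals $g$. Comparing consecutive runs, we see that all $f_i$ are equal to one element $f$. A point lies on only one $f$-diagonal, so $(s_1,t_1)$ and $(s_q,t_q)$ lie on the same $f$-diagonal. The required relation is $t_1fs_1=t_qfs_q$, an instance of (R2).
\end{proof}

\begin{lem}\label{area}
Let $\omega$ be a word of length $L$ in $B$ and in the columns and rows of a forest. If $\omega$ is trivial in the model, then its area in $H$ is $O(L)$.
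\end{lem}
\begin{proof}
The word $\omega$ traces a closed path in $\cT$. A factor from $B$ stays at a vertex, and a factor $\theta^{\pm1}$, with $\theta\in\Theta$, traces a translate of the geodesic between the root and $\theta$. Write this closed path around a disk. As $\cT$ is a tree, its edge traversals can be matched by noncrossing chords, each chord joining two opposite traversals of one edge.

No chord joins a factor to itself. Consequently, the chords joining two given factors are consecutive along both, and form a \emph{band}. The bands are the edges of a simple outerplanar graph on at most $L$ vertices, so there are at most $2L$ of them.

Subdivide each factor at the ends of its bands, using the free equality
$$\theta=\theta_1(\theta_1\inv\theta_2)\cdots(\theta_j\inv\theta)$$
or its inverse. The two sides of a band on the boundary of the disk correspond to paths $P$ and $P'$ as in Lemma \ref{piece}. Label its other two sides by the words $b_1$ and $b_2$ of that lemma. Then the band has area $O(1)$.

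Assign to each boundary vertex the element of $M$ represented by the prefix of the boundary word that ends there. The labels $b_1,b_2$ agree with this assignment. Hence each region outside the bands is bounded by a word over $B$ that is trivial in $M$, and therefore in $G$. These words have total length at most $17L$, and can be filled by $O(L)$ relators (R0).
\end{proof}

\subsection*{Tameness}
Let $\ell$ be the word length in a model $M$ with respect to $B$, the columns and the rows. The length of $\psi(m)$ in $H$ is at most $\ell(m)$. For an integer $d$, say that an edge $(x,z)$ of $\cT$ is \emph{$d$-near} $m\in M$ if $\ell(m\inv x)\le d+3$ and $\ell(m\inv xz)\le d+3$.

\begin{lem}\label{short}
Let $m\in M$, with $\ell(m)\le d$.
\begin{enumerate}
\item Each letter occurs on at most $2d$ edges of the geodesic $[G,mG]$ in $\cT$.
\item Each edge of this geodesic is $d$-near $1$.
\item In the normal form $m=g_0z_1^{\pm1}g_1\cdots z_j^{\pm1}g_j$, all syllables $g_i\in G$ belong to $B^{4d}$.
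\end{enumerate}
\end{lem}
\begin{proof}
The geodesic is covered by at most $d$ translates of geodesics of $\Theta$, by elements of length at most $d$. This gives (1) and (2). The syllables of a generator belong to $B^4$. When two normal forms are multiplied and reduced, only one new syllable appears, and it is the product of one syllable from each factor. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ramseystep}]
(T1) Let $K\ge1$ be the constant of Lemma \ref{area}, take $n_0$ as in Theorem \ref{localglobal}, and let $n\ge4n_0$. Let $\omega$ be a trivial word of area at most $n_0$. If $|\omega|\ge n_0$, its area is at most $|\omega|$. Otherwise, it is trivial in a model by Lemma \ref{visible}, and its area is at most $K|\omega|$. Thus, every trivial word $\omega$ has area $O(|\omega|)$, and the Cayley graph of $H$ is $\delta$-hyperbolic for an integer $\delta=O(1)$.

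By Lemma \ref{visible}, we can now choose $n$ so that any family of relations of $H$, of total length below a bound prescribed in advance, holds in a single model. We refer to this as \emph{lifting} the relations. All bounds used below depend only on $C$, $p$ and $|B|$. For a start, lifting relations $b=b'$ shows that $\varphi$ is injective on $B$.

\smallskip
(T2) Put
$$d=68\delta,\qquad d'=3d+6,\qquad R=2d+6+9\lceil C\rceil d'.$$
By Lemma \ref{shift} and Corollary \ref{onescale}, it suffices to prove that, for each $x\in H$ of length $R$, at most $2R$ elements $g$ satisfy $|g|\le d$ and $|x\inv gx|\le d$. Assume that there are $2R+1$ such elements. Choose shortest words, and lift the relations that express the conjugates $x\inv gx$ by short words. We obtain a model $M$, an element $x\in M$ with $\ell(x)=R$, and a set $\Phi\subseteq M$ of $2R+1$ elements such that
$$\ell(g)\le d\quad\text{and}\quad\ell(x\inv gx)\le d\qquad(g\in\Phi).$$

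Suppose that some edge $e$ of $[G,xG]$ is $d$-near neither $1$ nor $x$. For $g\in\Phi$, Lemma \ref{short}(2) shows that $e$ lies neither on $[G,gG]$ nor on $[xG,gxG]$. As $\cT$ is a tree, $e$ lies on $g[G,xG]$. Thus, $g\inv e$ is an edge of $[G,xG]$ with the same letter as $e$. This edge determines $g$, and there are at most $2R$ such edges by Lemma \ref{short}(1); a contradiction.

Hence every edge of $[G,xG]$ is $d$-near $1$ or $x$. Consider the longest initial segment all of whose edges are $d$-near $1$. It ends at a vertex $x_1G=x_2G$, where $\ell(x_1)\le d+3$ and $\ell(x\inv x_2)\le d+3$. The element $a=x_1\inv x_2$ belongs to $G$, and its length over $B$ is at least $R-2d-6\ge9Cd'$.

For $g\in\Phi$, put $h=x_1\inv gx_1$. Then $\ell(h)\le d'$ and $\ell(a\inv ha)\le d'$. If $h\notin G$, then the first syllable of $a\inv ha$ is $a\inv$ times the first syllable of $h$. By Lemma \ref{short}(3), this gives $a\in B^{8d'}$, which is false. Thus, $h\in G$, and both $h$ and $a\inv ha$ belong to $B^{4d'}$. By (T2) for $G$, we have $|\Phi|\le4Cd'\le2R$; a contradiction.

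\smallskip
(T3) Every finite subgroup of $H$ has a conjugate inside the ball of radius $d$. If such a subgroup had order $p^2$, lifting its multiplication table would give a subgroup of order $p^2$ in a model. This is impossible, since finite subgroups of a model are conjugate into $G$.

It remains to show that every element of finite order in $H$ has order dividing $p$. Fix an integer $J>\max\{2d,|B^{4d}|\}$. After conjugating, lift the relations that express the first $J$ powers of the element by words of length at most $d$. We obtain a preimage $g$ in a model, with $\ell(g^j)\le d$ for $1\le j\le J$.

If $g$ fixed no vertex of $\cT$, then $[G,g^JG]$ would contain $J$ translates of one edge, contradicting Lemma \ref{short}(1). Thus, $g=xax\inv$, where $a\in G$ and either $x=1$ or the normal form of $x$ ends with a letter or its inverse. Each nontrivial power $a^j$ is then a syllable of $g^j$. By Lemma \ref{short}(3), the elements $a,\dots,a^J$ belong to $B^{4d}$, and so $a$ has finite order. By (T3) for $G$, we have $a^p=1$, and hence $\psi(g)^p=1$.
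\end{proof}

\end{document}
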